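\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\sss}{\mathbb{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Two-phase overdetermined problems in $\sss^n$]{Star-shaped rigidity and simply connected counterexamples for two-phase overdetermined problems in $\sss^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
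We study the two-phase overdetermined problems on $\sss^n$ considered by Bisterzo and Sakaguchi. We prove that an open set supporting a solution is a geodesic ball as soon as it satisfies a single reflection inclusion. In particular, rigidity holds in every dimension for all star-shaped sets, whatever their size, and for all sets whose boundary lies in a closed hemisphere. The boundary need not be regular, and the torsion, sublinear and eigenvalue problems are all covered.

We then show that ``star-shaped'' cannot be weakened to ``simply connected'', even in $\sss^2$: infinitely many non-congruent smooth discs support a solution of the two-phase torsion problem. This disproves the rigidity of simply connected domains asserted by Bisterzo and Sakaguchi.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge2$ and let $\Omega\subset\sss^n$ be an open set such that both phases $\Omega^+:=\Omega$ and $\Omega^-:=\sss^n\setminus\overline\Omega$ are nonempty. We ask for which $\Omega$ there is a weak solution $u\in C^1(\sss^n)$ of
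\begin{equation}\label{main}
-\Delta u=\chi_{\Omega^+}-\gamma\chi_{\Omega^-}\ \text{ in }\sss^n,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where necessarily $\gamma=|\Omega^+|/|\Omega^-|$. A.~Bisterzo and S.~Sakaguchi \cite{BS26} derived \eqref{main} from heat conduction. Give the phases two different conductivities and start from the temperature $\chi_\Omega$. If a $C^2$ interface is isothermic at all times, then an integration in time produces a solution of \eqref{main}. For $n=2$, a solution is also the stream function of a steady vortex patch; see \cite{GHR25} for rotating patches on the sphere.

Problem \eqref{main} is a two-phase relative of the overdetermined torsion problem of J.~Serrin \cite{Se71}. Serrin's characterization of balls holds in an open hemisphere \cite{M91,KP98} and fails on the whole sphere \cite{FMW18}, but J.~M.~Espinar and L.~Mazet \cite{EM19} recovered it for simply connected domains of $\sss^2$. Euclidean versions of \eqref{main} were treated by moving planes in \cite{Fr00,KS23,DNS25}.

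To our knowledge, the only rigidity results for \eqref{main} itself are those of \cite{BS26}. Theorem 1.1 there says that $\Omega$ is a geodesic ball if it is connected, of class $C^{2,\alpha}$, and $\partial\Omega$ lies in an open hemisphere. Theorems 1.3, 1.4 and 1.5 there assert that a simply connected $\Omega\subset\sss^2$ is a ball, respectively for \eqref{main}, for a sublinear problem and for an eigenvalue problem. We shall extend the first theorem well beyond the hemisphere. We shall also see that the other three are false as stated, and that they become true in every dimension for star-shaped domains.

\medskip
We treat the three problems together by considering
\begin{equation}\label{general}
\begin{cases}
-\Delta u=f_+(u)\chi_{\Omega^+}-f_-(-u)\chi_{\Omega^-}&\text{in }\sss^n,\\
\pm u>0\ \text{ in }\Omega^\pm,\qquad u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
under the following assumption, made for each of the two signs:
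\begin{itemize}
\item[(F)] $f_\pm:[0,\infty)\to[0,\infty)$ is locally Lipschitz, $f_\pm(s)/s$ is nonincreasing for $s>0$, and either $f_\pm(0)>0$ or $\Omega^\pm$ is connected.
\end{itemize}
Problem \eqref{main} is the case $f_+=1$, $f_-=\gamma$. The problem in \cite[Theorem 1.4]{BS26} is the case $f_+=f$, $f_-(s)=\gamma f(s/\gamma)$, with $f>0$ and $f(s)\ge sf'(s)$. In both cases the sign condition follows from the maximum principle. The eigenvalue problem for connected phases is the case $f_\pm(s)=\lambda(\Omega^\pm)s$, where $\lambda$ is the first Dirichlet eigenvalue.

For $e\in\sss^n$ we write
\[
\sss_e:=\{p\in\sss^n:p\cdot e>0\},\qquad R_ep:=p-2(p\cdot e)e .
\]
Our first result is a necessary and sufficient condition for rigidity. It assumes no regularity of $\partial\Omega$ and, in the case of \eqref{main}, no connectedness.

\begin{theorem}\label{t_reflection}
Assume \textup{(F)} and let $u\in C^1(\sss^n)$ solve \eqref{general}. Then $\Omega$ is a geodesic ball if and only if there is one $e\in\sss^n$ such that
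\begin{equation}\label{refl}
R_e(\Omega\cap\sss_{-e})\subset\Omega\quad\text{and}\quad R_e\Omega\ne\Omega .
\end{equation}
In that case $u$ is a strictly decreasing function of the distance from the centre.
\end{theorem}

We call $\Omega$ \emph{star-shaped} if there is $o\in\Omega$, with $-o\notin\Omega$, such that the minimizing geodesic from $o$ to any point of $\Omega$ lies in $\Omega$.

\begin{theorem}\label{t_star}
Assume \textup{(F)} and let $u\in C^1(\sss^n)$ solve \eqref{general}. If $\Omega$ is star-shaped, or if $\partial\Omega$ lies in a closed hemisphere, then $\Omega$ is a geodesic ball.
\end{theorem}

The hemisphere cannot be replaced by any larger ball (Remark \ref{r_band}). The proof of Theorem \ref{t_reflection} turns \eqref{refl} into an inequality for $u$, using the test functions of H.~Brezis and L.~Oswald \cite{BO86}, and then rotates the hyperplane. The principle that one reflection inequality can force axial symmetry is found in the work of A.~Salda\~na and T.~Weth \cite{SW12} on radial Euclidean domains.

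\medskip
Our other main result shows that topology alone does not give rigidity, in contrast with Serrin's problem in $\sss^2$.

\begin{theorem}\label{t_discs}
There are infinitely many pairwise non-congruent domains $\Omega\subset\sss^2$ of area $2\pi$ such that
\begin{itemize}
\item[(i)] $\partial\Omega$ is one simple closed curve of class $C^\infty$, so that both phases are simply connected;
\item[(ii)] problem \eqref{main} has a solution $u\in C^1(\sss^2)$;
\item[(iii)] $\Omega$ is not a geodesic ball.
\end{itemize}
Moreover, for every $k\in\mathbb N$ there is $\eta_k>0$ such that each number in $(2\pi-\eta_k,2\pi+\eta_k)$ is the area of at least $k$ pairwise non-congruent domains satisfying \textup{(i)--(iii)}.
\end{theorem}

Theorem \ref{t_discs} contradicts \cite[Theorem 1.3]{BS26} and, taking $f\equiv1$, \cite[Theorem 1.4]{BS26}. It concerns the elliptic problem only, and we do not claim that these interfaces are isothermic at all times. We do not know whether every area occurs, or whether there are contractible examples for $n\ge3$.

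The curves resemble the seam of a tennis ball. We start from a singular solution whose zero set consists of two orthogonal great circles, and we open its two crossings in opposite ways. The crossings are of the type found by J.~Andersson and G.~S.~Weiss \cite{AW06} in the unstable obstacle problem, and like them we use Schauder's theorem with a prescribed value at the crossing. Solutions of the linearized problem oscillate infinitely often near a crossing, and this selects a sequence of admissible openings. Oscillation about a singular solution is also the mechanism behind the minimal hyperspheres of W.-Y.~Hsiang \cite{Hs83}. Here, however, no symmetry reduces the problem to an ODE. The picture of a nodal set made connected by opening its crossings goes back to A.~Stern and H.~Lewy \cite{Le77,BH16}.

\medskip
\noindent\textbf{Structure of the paper.} Section \ref{s_rigidity} contains the proofs of the two rigidity theorems. The discs are constructed in Section \ref{s_discs}, which is independent of Section \ref{s_rigidity}. In Section \ref{s_remarks} we discuss the eigenvalue problem and locate the step of \cite{BS26} that fails.

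\section{Proofs of Theorems \ref{t_reflection} and \ref{t_star}}\label{s_rigidity}

Let $u$ solve \eqref{general}, so that $\Omega^\pm=\{\pm u>0\}$. Set $u_\pm:=\max(\pm u,0)$ and $U_e:=u-u\circ R_e$.

\begin{lemma}\label{l_start}
If $R_e(\Omega\cap\sss_{-e})\subset\Omega$, then $U_e\ge0$ in $\sss_e$.
\end{lemma}

\begin{proof}
Put $a:=u_+\circ R_e$, $b:=u_+$ and $f:=f_+$. We claim that the open set $E:=\{p\in\sss_e:a>b\}$ is empty. By hypothesis $b>0$ at every point of $\sss_e$ where $a>0$. Hence $-\Delta a=f(a)$ and $-\Delta b=f(b)$ in $E$.

For $\e>0$ let $A:=a+\e$ and $B:=b+\e$. Since $a=b$ on $\partial E$, the functions $\chi_E(A^2-B^2)/A$ and $\chi_E(A^2-B^2)/B$ are Lipschitz on $\sss^n$. We test the equation of $u\circ R_e$ with the first and the equation of $u$ with the second. Subtracting, and using $f(b)\ge bf(a)/a$, we get
\begin{align*}
\int_E(A^2+B^2)\Big|\nabla\log\frac AB\Big|^2
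&=\int_E\Big(\frac{f(a)}A-\frac{f(b)}B\Big)(A^2-B^2)\\
&\le\int_E f(a)\,A\,\frac{\e}{b+\e}.
\end{align*}
The last integral tends to $0$ with $\e$. By Fatou's lemma, on any component $E_0$ of $E$ we have $a=cb$ for a constant $c>1$. It follows that $a=b=0$ on $\partial E_0$ and that $f(cb)=cf(b)$ in $E_0$. Approaching $\partial E_0$ we find $f(0)=0$, so $\Omega$ is connected by (F). Since $E_0$ is open and closed in $\Omega$, we get $\Omega=E_0\subset\sss_e$. This is impossible, because $R_eE_0\subset\Omega$.

Thus $u_+\ge u_+\circ R_e$ in $\sss_e$. The hypothesis also gives $R_e(\overline\Omega\cap\sss_{-e})\subset\overline\Omega$, that is, $R_e(\Omega^-\cap\sss_e)\subset\Omega^-$. The same argument, applied to $-u$, $f_-$ and $-e$, yields $u_-\le u_-\circ R_e$ in $\sss_e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_reflection}]
A ball satisfies \eqref{refl} with $e$ its centre. Conversely, assume \eqref{refl}. By Lemma \ref{l_start} the set
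\[
\mathcal E:=\{e\in\sss^n:\ U_e\ge0\text{ in }\sss_e,\ U_e\not\equiv0\}
\]
is nonempty. We have $-\Delta u=F(u)$, where $F(0)=0$ and $F(\pm s)=\pm f_\pm(s)$ for $s>0$. The only possible jump of $F$ is upward, so for some $\Lambda>0$ the function $F(s)+\Lambda s$ is nondecreasing on the range of $u$. For $e\in\mathcal E$ we therefore have $-\Delta U_e+\Lambda U_e\ge0$ in the whole hemisphere $\sss_e$. The strong maximum principle and Hopf's lemma give $U_e>0$ in $\sss_e$ and $e\cdot\nabla u>0$ on $\partial\sss_e$.

Extend $u$ to a $C^1$ function on $\rr^{n+1}$. The function
\[
D(e,p):=2\int_0^1e\cdot\nabla u\big(p-2t(p\cdot e)e\big)\,dt
\]
is continuous on $\sss^n\times\sss^n$, and $U_e(p)=(p\cdot e)D(e,p)$. We have just shown that $\mathcal E=\{e:\min_pD(e,p)>0\}$. Hence $\mathcal E$ is open.

Let $v:=\int_{\sss^n}u(p)\,p\,dp$. Then $v\cdot e=\int_{\sss_e}U_e(p)\,(p\cdot e)\,dp$ for every $e$. Consequently $v\neq0$ and $\mathcal E\subset\sss_o$, where $o:=v/|v|$. The same identity shows that $U_e\not\equiv0$ for all $e\in\sss_o$, so $\mathcal E$ is relatively closed in $\sss_o$. We conclude that $\mathcal E=\sss_o$.

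If $p\cdot o>p'\cdot o$, then $e:=(p-p')/|p-p'|$ lies in $\sss_o$, $p\in\sss_e$ and $R_ep=p'$. Hence $u(p)>u(p')$. By continuity $u$ is a strictly increasing function of $p\cdot o$, and $\Omega=\{u>0\}$ is a ball centred at $o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_star}]
Let $\Omega$ be star-shaped about $o$. If $p\in\Omega\cap\sss_{-o}$, the minimizing geodesic from $o$ to $p$ passes through $R_op$, so $R_op\in\Omega$. Also $R_oo=-o\notin\Omega$. Thus \eqref{refl} holds with $e=o$.

If $\partial\Omega\subset\overline{\sss_o}$, then $\sss_{-o}$ lies in one phase. The other phase is nonempty and lies in $\sss_o$, so $R_o\Omega\ne\Omega$. Hence \eqref{refl} holds with $e=o$ if $\sss_{-o}\subset\Omega^-$, and with $e=-o$ if $\sss_{-o}\subset\Omega^+$.
\end{proof}

\begin{remark}\label{r_band}
For $0<\e<\pi/2$ the band $\Omega=\{|p_{n+1}|<\sin\e\}$ lies in a ball of radius $\pi/2+\e$ and supports a solution of \eqref{main}. Indeed, by symmetry the solutions of the two Dirichlet problems have constant normal derivatives on $\partial\Omega$. The two constants agree by the divergence theorem and the definition of $\gamma$.
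\end{remark}

\section{Proof of Theorem \ref{t_discs}}\label{s_discs}

We write $\jx:=1+|x|$, and $*$ denotes convolution on $\rr$.

\subsection{The singular solution}
We parametrize $\sss^2$ minus its poles by
\[
(x,y)\in\rr\times(\rr/4\pi\mathbb Z)\longmapsto\big(\sech\tfrac x2\cos\tfrac y2,\ \sech\tfrac x2\sin\tfrac y2,\ \tanh\tfrac x2\big).
\]
The metric is $\frac14\rho(x)(dx^2+dy^2)$, where
\[
\rho(x):=\sech^2\tfrac x2,\qquad e^{-|x|}\le\rho\le4e^{-|x|},\qquad|\rho'|\le\rho .
\]
In this section $\Delta$ and $\nabla$ are the flat operators. For small $\beta\in\rr$ we look for bounded solutions of
\begin{equation}\label{strip}
-\Delta u=\rho\,(\sgn u+\beta)\ \text{ in }\Sigma:=\rr\times[-\tfrac\pi2,\tfrac\pi2],\qquad u_y=0\ \text{ on }\partial\Sigma .
\end{equation}
Four reflected copies of $\Sigma$ cover the punctured sphere.

Let $c_k(y):=\cos k(y+\frac\pi2)$ and
\[
G(x,y,y'):=\sum_{k\ge1}\frac{e^{-k|x|}}{\pi k}c_k(y)c_k(y'),\qquad
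g_0(x):=G(x,0,0)=\sum_{j\ge1}\frac{e^{-2j|x|}}{2\pi j}.
\]
The kernel $G$ is continuous for $x\ne0$, and $|G|\le g(x):=-\frac1\pi\log(1-e^{-|x|})$. For measurable $F$ with $|F|\le2\rho$ put
\[
\mathcal GF(x,y):=\int_\Sigma G(x-s,y,y')F(s,y')\,ds\,dy' .
\]
By separation of variables, $\mathcal GF$ solves $-\Delta\mathcal GF=F-\frac1\pi\int_{-\pi/2}^{\pi/2}F\,dy$ with zero Neumann data. It tends to $0$ as $|x|\to\infty$. Even reflection and interior $W^{2,r}$ estimates \cite[Chapter 9]{GT83} show that $\mathcal GF\in C^1(\Sigma)$ and
\begin{equation}\label{grad}
|\nabla\mathcal GF(x,y)|\le C\Big(\rho(x)+\sup_{|s-x|\le1,\ |y'|\le\pi/2}|\mathcal GF(s,y')|\Big).
\end{equation}

\begin{lemma}\label{l_mono}
If $|\sigma|\le1$ and the distribution $\partial_y\sigma$ is nonnegative and nonzero in the interior of $\Sigma$, then $\partial_y\mathcal G(\rho\sigma)>0$ there.
\end{lemma}

\begin{proof}
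The function $\partial_y\mathcal G(\rho\sigma)$ is continuous and vanishes on $\partial\Sigma$ and at infinity. It is superharmonic and not harmonic.
\end{proof}

Hence $u_0:=\mathcal G(\rho\sgn y)$, which is odd in $y$ and even in $x$, has the sign of $y$. It solves \eqref{strip} with $\beta=0$, and on $\sss^2$ it vanishes on two orthogonal great circles. Set $m(x):=\partial_yu_0(x,0)$ and $b(x):=u_0(x,\frac\pi2)$.

\begin{lemma}\label{l_u0}
We have
\begin{equation}\label{V}
V(x):=\frac{2\rho(x)}{m(x)}=\frac{\pi\tanh(x/2)}{x}\le\frac\pi2 .
\end{equation}
Moreover $|u_0-my|\le Cmy^2$ and $m|y|\le C|u_0|$ in $\Sigma$, and $b'/b\to\mp1$ as $x\to\pm\infty$.
\end{lemma}

\begin{proof}
With $\rho_k:=e^{-k|\cdot|}*\rho$, the Fourier series of $\sgn y$ gives
\[
u_0=\frac2\pi\sum_{k\text{ odd}}\frac{\rho_k(x)}{k^2}\sin ky,\qquad m=\frac2\pi\sum_{k\text{ odd}}\frac{\rho_k}{k}.
\]
Since $\hat\rho(t)=\int\rho(x)e^{-itx}dx=4\pi t/\sinh(\pi t)$, we find
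\[
\hat m(t)=\frac4\pi\sum_{k\text{ odd}}\frac{\hat\rho(t)}{k^2+t^2}=\frac{\tanh(\pi t/2)}t\,\hat\rho(t)=2\pi\rho(\pi t).
\]
Thus $m(x)=\frac1\pi\hat\rho(x/\pi)=\frac{4x}{\pi\sinh x}$, which proves \eqref{V}.

From $\rho(x-s)\le e^{|s|}\rho(x)$ we get $|\rho_k'|\le\rho_k\le2\rho/(k-1)$ for $k\ge3$. From $\rho=4e^{-|x|}+O(e^{-2|x|})$ we get
\[
\rho_1=4|x|e^{-|x|}+O(\rho),\qquad\rho_1'=-4xe^{-|x|}+O(\rho).
\]
This gives the limits of $b'/b$. Since $\rho+\rho_1\le Cm$, it also gives
\[
|u_0-my|\le Cm\sum_{k\ge1}k^{-3}\min(k|y|,k^3|y|^3)\le Cmy^2 .
\]
In particular $m|y|\le2|u_0|$ for $|y|\le y_0$, with $y_0>0$ small. For $|y|\ge y_0$, the bound $m|y|\le C|u_0|$ follows from $u_0=m\sin y+O(\rho)$ when $|x|$ is large, and from compactness otherwise.
\end{proof}

\subsection{The linearized problem}
Let $\mathcal J$ be the real vector space of pairs $(z,q)\in C^2(\rr)\times C(\rr)$ such that
\begin{equation}\label{linear}
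-\pi z''=q=V\,(z+g_0*q),\qquad\sup\jx^{3/4}|q|<\infty .
\end{equation}
This is the linearization of \eqref{strip} at $u_0$: the function $z$ is the mean in $y$ of the perturbation, and $-q/(2\rho)$ is the displacement of the interface. Define
\[
K(x):=g_0(x)+\tfrac1\pi\max(-x,0).
\]

\begin{lemma}\label{l_liouville}
If $P$ is measurable, $0\le P\le Ce^{-x/8}$ and $P\le V\,(K*P)$ on $\rr$, then $P\equiv0$.
\end{lemma}

\begin{proof}
For $0<t<2$ we have $K*e^{-tx}=\kappa(t)e^{-tx}$, where
\[
\kappa(t)=\frac2\pi\sum_{j\ge1}\frac1{4j^2-t^2}+\frac1{\pi t^2}=\frac2{\pi t^2}-\frac{\cot(\pi t/2)}{2t}.
\]
By \eqref{V}, $V\kappa(\frac32)\le\frac49+\frac\pi6<1$. Fix $\theta$ with $\frac49+\frac\pi6<\theta<1$, and $R$ with $V\kappa(\frac18)\le\theta$ on $[R,\infty)$. Let $\omega:=e^{-3x/2}+\tau e^{-x/8}$ with $\tau>0$. Then $V\,(K*\omega)\le\theta\omega$ on $[R,\infty)$. For small $\tau$ the same holds on $(-\infty,R]$, where $e^{-x/8}\le e^{11R/8}e^{-3x/2}$. Hence $\sup P/\omega\le\theta\sup P/\omega<\infty$.
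\end{proof}

For large $|x|$, system \eqref{linear} is close to $z''+z/|x|=0$. The function $\psi(x):=x^{1/4}e^{2i\sqrt x}$ satisfies
\[
\psi'=\Big(\frac i{\sqrt x}+\frac1{4x}\Big)\psi,\qquad\psi''=-\Big(\frac1x+\frac3{16x^2}\Big)\psi,\qquad\im(\psi'\overline\psi)=1 .
\]
For any real $z\in C^2(\rr)$ and $x\ge1$ we set $z^\pm(x):=z(\pm x)$ and define the \emph{amplitudes} $A^\pm:=z^\pm\psi'-(z^\pm)'\psi$. Then
\begin{gather}
z^\pm=\im(A^\pm\overline\psi),\qquad(z^\pm)'=\im(A^\pm\overline{\psi'}),\label{recover}\\
(A^\pm)'=-\psi\Big((z^\pm)''+\frac{z^\pm}x+\frac{3z^\pm}{16x^2}\Big).\label{Aprime}
\end{gather}

\begin{lemma}\label{l_linear}
For $(z,q)\in\mathcal J$ the limits $A^\pm_\infty:=\lim_{x\to\infty}A^\pm(x)$ exist, and the real linear map $A^+_\infty:\mathcal J\to\cc$ is injective. If it is onto, then $\mathcal M:=A^-_\infty\circ(A^+_\infty)^{-1}$ has the eigenvalues $1$ and $-1$.
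\end{lemma}

\begin{proof}
By \eqref{V} and \eqref{linear}, $|z|\le C\jx|q|+g_0*|q|$. Hence \eqref{Aprime} gives
\begin{equation}\label{Alinear}
|(A^\pm)'(x)|\le Cx^{-3/4}\big(|q|+g_0*|q|\big)(\pm x).
\end{equation}
The right-hand side is $O(x^{-3/2})$, so the limits exist.

Suppose that $A^+_\infty=0$. For $\tau>0$ let $\omega_\tau:=\jx^{-3/4}(e^{-x/8}+\tau)$ and $M_\tau:=\sup|q|/\omega_\tau<\infty$. Since $|(\log\omega_\tau)'|\le1$, we have $g_0*\omega_\tau\le C\omega_\tau$, where here and below $C$ does not depend on $\tau$. Integrating \eqref{Alinear} from $+\infty$ and using \eqref{recover} and \eqref{linear}, we obtain in turn, for $x\ge1$,
\[
|A^+|\le CM_\tau x^{1/4}\omega_\tau,\qquad|z|\le CM_\tau x^{1/2}\omega_\tau,\qquad|q|\le CM_\tau x^{-1/2}\omega_\tau .
\]
So $M_\tau=\sup_{x\le R}|q|/\omega_\tau$ for some $R$ independent of $\tau$, and $M_\tau$ stays bounded as $\tau\to0$. It follows that $|q|\le Ce^{-x/8}$ and that $z\to0$ at $+\infty$. Therefore $z(x)=-\frac1\pi\int_x^\infty(s-x)q(s)\,ds$ and $|q|\le V\,(K*|q|)$. By Lemma \ref{l_liouville}, $q=z=0$.

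Now assume that $A_\infty^+$ is onto. The reflection $x\mapsto-x$ preserves $\mathcal J$, so $\mathcal J$ has a basis $(z_1,q_1),(z_2,q_2)$ whose elements are each even or odd. By \eqref{recover} and the independence of their amplitudes, $W:=z_1z_2'-z_1'z_2$ has a nonzero limit at $+\infty$. Moreover
\[
\pi W'=q_2\,(g_0*q_1)-q_1\,(g_0*q_2)
\]
is integrable, and its integral vanishes because $g_0$ is even. Thus $W$ is not odd, and the two basis elements have opposite parities. Finally, $A^-_\infty=A^+_\infty$ on even elements and $A^-_\infty=-A^+_\infty$ on odd ones.
\end{proof}

\subsection{Shooting from the north pole}
We prescribe a small value $\delta$ at the north pole and, for the moment, allow a logarithmic singularity at the south pole. Let $T\ge2$ and
\begin{gather*}
\delta:=Te^{-T},\qquad\xi_T:=ie^{2i\sqrt T},\qquad|\beta|\le e^{-2T},\\
H(x):=\min\big(\tfrac\pi2,e^{|x|-T/2}\big).
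\end{gather*}
The interface will be a graph $y=-h(x)$, with $h$ in
\[
\mathcal K:=\{h\in C(\rr):\ |h|\le\tfrac\pi2\text{ on }\rr,\ |h|\le1\text{ on }[-1,1]\}.
\]
This is a closed convex subset of the Banach space of continuous functions with finite norm $\sup\rho|h|$. Convergence in $\mathcal K$ is locally uniform convergence. For $h\in\mathcal K$ set
\begin{gather*}
\sigma:=\sgn(y+h(x)),\qquad q:=\rho\int_{-\pi/2}^{\pi/2}\sigma\,dy=2\rho h,\qquad\mu:=\int_\rr\Big(\frac q\pi+\beta\rho\Big),\\
z(x):=\delta-\int_x^\infty(s-x)\Big(\frac{q(s)}\pi+\beta\rho(s)\Big)ds,\qquad\zeta:=\mathcal G\big(\rho(\sigma-\sgn y)\big),\\
w:=z+\zeta,\qquad u:=u_0+w=z+\mathcal G(\rho\sigma).
\end{gather*}
Then $-\Delta u=\rho(\sigma+\beta)$ with zero Neumann data, and $z'\to\mu$ at $-\infty$. For fixed $x$, the function $\rho|\sigma-\sgn y|$ is supported in $|y|\le|h(x)|$ and has integral $|q(x)|$. In particular
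\begin{equation}\label{zeta}
|\zeta|\le g*|q| .
\end{equation}
By Lemma \ref{l_mono}, $u$ is strictly increasing in $y$. Hence the continuous function
\[
\tilde h(x):=\frac12\int_{-\pi/2}^{\pi/2}\sgn u(x,y)\,dy
\]
satisfies $\sgn u=\sgn(y+\tilde h(x))$ for $|y|<\pi/2$. We define
\[
\Phi_T(h):=\max\big(-H,\min(H,\tilde h)\big)\in\mathcal K .
\]

\begin{lemma}\label{l_compact}
For fixed $\beta$, and $T$ in a compact interval, the map $(h,T)\mapsto\Phi_T(h)$ is continuous and has relatively compact image. In particular each $\Phi_T$ has a fixed point.
\end{lemma}

\begin{proof}
Given a sequence $(h_j,T_j)$, pass to a subsequence with $T_j\to T$ and $\sigma_j\to\sigma$ weakly-$*$ in $L^\infty$. Then $\partial_y\sigma\ge0$, and $\sigma=\sgn y$ for $|x|\le1<|y|$. The functions $u_j$ converge pointwise to the function $u$ built from $\sigma$ and $T$ by the formulas above. By \eqref{grad} the convergence is locally uniform. Lemma \ref{l_mono} shows that $u(x,\cdot)$ has at most one zero. By dominated convergence, $\tilde h_j(x_j)\to\tilde h(x)$ whenever $x_j\to x$, which proves compactness. If $h_j\to h$, then $\sigma=\sgn(y+h)$, which proves continuity. Schauder's theorem gives the fixed point.
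\end{proof}

From now on $h$ is any fixed point of $\Phi_T$. Constants and Landau symbols refer to $T\to\infty$ and are uniform in $h$ and $\beta$.

Since $h$ lies between $0$ and $\tilde h$, we have $h\,u(x,-h)\ge0$, and so $|u_0(x,h)|\le|w(x,-h)|$. If $h=\tilde h$ and $|h|<\pi/2$ at $x$, then $u_0(x,h)=w(x,-h)$. As $q=Vmh$, Lemma \ref{l_u0} gives
\begin{align}
|q|&\le(1+C|h|)\,V\,|w(x,-h)|&&\text{on }\rr,\label{ineq}\\
|q-Vw(x,-h)|&\le C|h||q|&&\text{where }h=\tilde h\in(-\tfrac\pi2,\tfrac\pi2).\label{eq}
\end{align}
We first show that the truncation is inactive.

\begin{lemma}\label{l_inactive}
If $T$ is large, then $h=\tilde h$. Hence $u$ solves \eqref{strip}.
\end{lemma}

\begin{proof}
Let $M:=\max e^{x/8}|q|$, attained at $x_T$, and let $B:=\delta e^{T/8}$. We claim that $M\le CB$. If not, $M/B\to\infty$ along a sequence with $T\to\infty$.

For $x\ge T$ we have $e^{x/8}|q|\le4\pi e^{-7T/8}\le CB$, so $x_T\le T$. For $x\le T$, the definition of $z$ and \eqref{zeta} give $|w|\le CMe^{-x/8}$. Then \eqref{ineq} yields $1\le CV(x_T)$, so $x_T$ stays bounded.

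Let $P:=\limsup|q|/M\le e^{-x/8}$, the limit being pointwise. We have
\[
|\zeta(x,-h(x))|\le\int_\rr\ \sup_{|y|\le H(x),\,|y'|\le H(s)}|G(x-s,y,y')|\ |q(s)|\,ds .
\]
The supremum is at most $g(x-s)$, and it tends to $g_0(x-s)$ for $s\ne x$. By \eqref{ineq} and the reverse Fatou lemma, $P\le V\,(K*P)$. Lemma \ref{l_liouville} shows that $q/M\to0$ pointwise. Since $|q|/M\le e^{-x/8}$, and $g\in L^2$ decays like $e^{-|x|}$, it follows that $w/M\to0$ locally uniformly. By \eqref{ineq}, $q(x_T)/M\to0$. This contradiction proves the claim.

For $|x|\le T/2+1$ the claim gives $|h|\le CTe^{|x|-13T/16}<H$, and hence $h=\tilde h$. For $|x|\ge T/2+1$ we have $H=\pi/2$, and again $h=\tilde h$.
\end{proof}

The next proposition describes the solution near the south pole.

\begin{proposition}\label{p_asymptotics}
The map $A^+_\infty$ is onto, so $\mathcal M$ is defined. For large $T$ and every fixed point $h$ there is $L\in[T-C,T]$ such that
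\begin{gather}
|h|\le\tfrac12\ \text{ and }\ |z|\le C\delta\ \text{ on }[-L,L],\qquad|\zeta|\le Ce^{-T}(T/\jx)^{3/4}\ \text{ in }\Sigma,\label{bounds}\\
z(-L)=\delta\big(\re(\overline{\xi_T}\,\mathcal M\xi_T)+o(1)\big),\label{south}\\
\mu=-\delta T^{-1/2}\big(\im(\overline{\xi_T}\,\mathcal M\xi_T)+o(1)\big).\label{mu}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: estimates at the scale of the solution.} Let
\[
N:=\max\big(T^{3/4}e^{-T},\ \max\jx^{3/4}|q|\big).
\]
Since $|q|\le2\rho H\le C\min(e^{-|x|},e^{-T/2})$, we have $N\to0$. Define $L\in[1,T]$ by $N=L^{3/4}e^{-L}$, so that $L\to\infty$. By \eqref{zeta} and the definition of $N$,
\begin{equation}\label{small}
|\zeta|\le CN\jx^{-3/4}\ \text{ in }\Sigma,\qquad|h|\le\tfrac12e^{(|x|-L)/4}\ \text{ for }|x|\le L .
\end{equation}
Thus \eqref{eq} applies on $[-L,L]$, where it gives
\begin{equation}\label{zbound}
|z|\le CN\jx^{1/4},\qquad|q-Vz|\le CN\jx^{-3/4}\big(\jx^{-1}+e^{(|x|-L)/4}\big).
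\end{equation}
Recall that $-z''=q/\pi+\beta\rho$, that $\beta=o(N)$, and that $V=\pi/|x|+O(e^{-|x|})$ for $|x|\ge1$. By \eqref{Aprime}, the amplitudes of $z$ satisfy $|(A^\pm)'|\le CN(x^{-3/2}+x^{-1/2}e^{(x-L)/4})$ on $[1,L]$. Hence
\begin{equation}\label{tail}
|A^\pm(x)-A^\pm(L)|\le CNx^{-1/2}\qquad\text{for }1\le x\le L .
\end{equation}
Since $|z''|\le Ce^{-|x|}$, we have $z(L)=\delta+O(e^{-L})$ and $z'(L)=O(e^{-L})$. Therefore
\begin{equation}\label{north}
\frac{A^+(L)}N=\frac{Te^{-T}}{Le^{-L}}\,\xi_L+O(L^{-1/2}).
\end{equation}

\emph{Step 2: compactness.} Consider any sequence of fixed points with $T\to\infty$. The functions $z/N$ are bounded in $C^2_{\rm loc}$, and the functions $g_0*q/N$ are bounded and equicontinuous. Since $H\to0$ locally uniformly and $|G|\le g\in L^1$, dominated convergence shows that $(\zeta(x,-h)-g_0*q)/N\to0$ locally uniformly. By \eqref{eq}, a subsequence of $(z,q)/N$ converges in $C^1_{\rm loc}\times C^0_{\rm loc}$ to an element of $\mathcal J$. By \eqref{tail}, $A^\pm(L)/N$ converge to its amplitudes $A^\pm_\infty$.

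\emph{Step 3: $T-L$ is bounded.} Suppose that $T-L\to\infty$ along a sequence. By \eqref{north} and Lemma \ref{l_linear}, the limit in Step 2 is zero. Hence $A^\pm(L)=o(N)$ and $q/N\to0$ locally uniformly. Since $L<T$, we have $N=\langle x_T\rangle^{3/4}|q(x_T)|$ for some $x_T$, and necessarily $|x_T|\to\infty$. The bound $|q|\le4\pi e^{-|x|}$ gives $|x_T|\le L+C$.

We claim that $z(x_T)=o(N|x_T|^{1/4})$. If $|x_T|\le L$, this follows from \eqref{recover} and \eqref{tail}. Otherwise it follows from \eqref{recover} at $L$ and from $|z''|\le Ce^{-L}$ outside $[-L,L]$. Now \eqref{ineq} and \eqref{small} give $q(x_T)=o(N|x_T|^{-3/4})$, a contradiction.

\emph{Step 4: conclusion.} By Step 3, $N$ is comparable to $\delta T^{-1/4}$ and $\xi_L=\xi_T+o(1)$. So \eqref{bounds} follows from \eqref{small} and \eqref{zbound}, and \eqref{north} becomes
\[
A^+(L)=\delta T^{-1/4}(\xi_T+o(1)).
\]
Given a unit $\xi\in\cc$, take fixed points with $\beta=0$, $\xi_T=\xi$ and $T\to\infty$. Step 2 produces an element of $\mathcal J$ for which $A^+_\infty$ is a positive multiple of $\xi$. Thus $A^+_\infty$ is onto. Step 2, applied to arbitrary sequences, now gives
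\[
A^-(L)=\delta T^{-1/4}(\mathcal M\xi_T+o(1)).
\]
We have $\psi(L)=T^{1/4}(-i\xi_T+o(1))$, $\psi'(L)=T^{-1/4}(\xi_T+o(1))$ and $(z^-)'(L)=-\mu+O(e^{-T})$. Hence \eqref{south} and \eqref{mu} follow from \eqref{recover}.
\end{proof}

\subsection{Proof of Theorem \ref{t_discs}}
It remains to choose $T$ and to identify the zero set.

\begin{proof}[Proof of Theorem \ref{t_discs}]
\emph{Step 1: removing the singularity.} By Lemma \ref{l_linear} there are a unit $\xi_*\in\cc$ and $c\in\rr$ with $\mathcal M\xi_*=-\xi_*$ and $\mathcal M(i\xi_*)=(i+c)\xi_*$. For $\xi=e^{i\vartheta}\xi_*$ we get
\[
\overline\xi\,\mathcal M\xi=-e^{-2i\vartheta}+c\,e^{-i\vartheta}\sin\vartheta,
\]
whose imaginary part is $\sin2\vartheta-c\sin^2\vartheta$. Fix $\vartheta_0\in(0,1)$ so small that, for $|\vartheta|\le\vartheta_0$, the real part lies in $[-\frac32,-\frac12]$ and the imaginary part has the sign of $\vartheta$. The large values of $T$ for which $\xi_T=e^{i\vartheta}\xi_*$ with $|\vartheta|\le\vartheta_0$ form consecutive intervals $I_j=[T_j^-,T_j^+]$, and $T_{j+1}^--T_j^+\to\infty$.

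Let $j$ be large and fix $\beta$ with $|\beta|\le e^{-2T_j^+}$. Let $\Pi_j$ be the nearest point projection of $\rr$ onto $I_j$. By Lemma \ref{l_compact} and Schauder's theorem, the map
\[
(h,T)\longmapsto\big(\Phi_T(h),\ \Pi_j(T+\mu)\big)
\]
has a fixed point in $\mathcal K\times I_j$. By \eqref{mu}, $T=T_j^-$ would give $\mu>0$ and $T=T_j^+$ would give $\mu<0$. Both contradict $T=\Pi_j(T+\mu)$. Hence $T$ is interior and $\mu=0$.

It follows that $|z'|\le Ce^{-|x|}$ on $\rr$. Together with \eqref{bounds}, \eqref{south} and \eqref{grad}, this gives $|w|\le C\delta$ in $\Sigma$ and
\begin{equation}\label{ends}
\pm w\ge\delta/4,\qquad|\nabla w|\le C\delta/T\qquad\text{for }\pm x\ge L .
\end{equation}
Extend $u$ to the punctured sphere by even reflections. It is bounded, and points have zero capacity. So it is a weak solution of
\begin{equation}\label{sphere}
-\Delta_{\sss^2}u=4(\sgn u+\beta)
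\end{equation}
on all of $\sss^2$. Thus $u\in W^{2,r}(\sss^2)$ for all $r<\infty$, and $u\in C^1(\sss^2)$. It equals $\delta$ at the north pole and is negative at the south pole.

\emph{Step 2: the zero set.} For $|x|\le L$ we have $|h|\le\frac12$, so $u(x,-\frac\pi2)<0<u(x,\frac\pi2)$. For $x\ge L$ we have $u(x,\frac\pi2)=b+w>0$. The function $u(x,-\frac\pi2)=w-b$ is negative at $L$ and tends to $\delta$ at $+\infty$. At any of its zeros in $[L,\infty)$ we have $b\ge\delta/4$. By Lemma \ref{l_u0} and \eqref{ends}, its derivative there is at least $b/2-C\delta/T>0$. So it has exactly one zero $x_+>L$, which is simple. In the same way, for $x\le-L$ we have $u(x,-\frac\pi2)<0$, while $u(x,\frac\pi2)$ has exactly one zero $x_-<-L$, which is simple.

Recall that $u_y>0$ in the interior of $\Sigma$. The zero set of $u$ in $\Sigma$ is therefore the arc
\[
y=-h(x),\qquad x_-\le x\le x_+ .
\]
It joins $(x_-,\frac\pi2)$ to $(x_+,-\frac\pi2)$ and meets $\partial\Sigma$ only at these points, and $\nabla u\ne0$ along it. Its four reflected copies form one simple closed curve $\Gamma\subset\sss^2$. This curve is a regular level set of $u$, and it separates the two discs $\Omega:=\{u>0\}$ and $\{u<0\}$. By \eqref{sphere}, the function $u/(4+4\beta)$ solves \eqref{main} with $\gamma=(1-\beta)/(1+\beta)$. Integrating \eqref{sphere} gives $|\Omega|=2\pi(1-\beta)$.

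\emph{Step 3: smoothness.} We use the classical partial hodograph transform. Near a point of $\Gamma$, rotate the flat coordinates so that $u_y>0$, and let $\varrho(x,y)$ be the function $\rho$ in the new coordinates. Define $Y$ by $u(x,Y(x,s))=s$. Then $Y\in W^{2,r}_{\rm loc}$ for all $r<\infty$, and
\[
Y_s^2Y_{xx}-2Y_xY_sY_{xs}+(1+Y_x^2)Y_{ss}=\varrho(x,Y)\,(\sgn s+\beta)\,Y_s^3 .
\]
This equation is elliptic, and its discontinuous factor does not depend on $x$. Difference quotients in $x$ and interior $W^{2,r}$ estimates give, by induction, $\partial_x^kY\in W^{2,r}_{\rm loc}$ for all $k$ and $r$. So $\Gamma$, which is locally the graph of $Y(\cdot,0)$, is of class $C^\infty$.

\emph{Step 4: non-congruence.} The domain $\Omega$ determines $\beta$ and $u$. Hence
\[
d(\Omega):=\max_{p\in\sss^2}\big(u(p)-u(-p)\big)
\]
is invariant under isometries. The antipodal map is $(x,y)\mapsto(-x,y+2\pi)$, and it preserves $u_0$. Using $|w|\le C\delta$ and the values at the poles, we get
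\[
Te^{-T}\le d(\Omega)\le CTe^{-T}.
\]
Since $T_{j+1}^--T_j^+\to\infty$, different large indices $j$ give non-congruent domains. For a fixed $\beta$ they have the same area, so at most one of them is a ball. If $\beta=0$, every large $j$ is admissible. If $|\beta|$ is small, at least $k+1$ large indices are admissible. The theorem follows.
\end{proof}

\section{The eigenvalue problem and the index argument}\label{s_remarks}

\subsection{The eigenvalue problem}
For this problem, counterexamples follow from a classical result. Stern and Lewy proved that for every odd $\ell$ there is a spherical harmonic $u$ of degree $\ell$ on $\sss^2$ whose nodal set is one regular simple closed curve; see \cite[Theorem 1]{Le77} and \cite{BH16}. Its nodal domains $\Omega^\pm$ are smooth discs with $\lambda(\Omega^\pm)=\ell(\ell+1)$. Thus $u$ solves \eqref{general} with $f_\pm(s)=\lambda(\Omega^\pm)s$. Two complementary balls with the same first eigenvalue are hemispheres, for which $\lambda=2$. So for $\ell\ge3$ these discs are not balls, contrary to \cite[Theorem 1.5]{BS26}.

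\subsection{The index argument}
Let $u$ solve \eqref{main} for a smooth $\Omega\subset\sss^2$. The proof of \cite[Theorem 1.3]{BS26} applies the Poincar\'e--Hopf theorem to the form that equals $Q^\pm=\nabla^2u-\nabla^2v^\pm$ in $\Omega^\pm$. Here $v^\pm$ is the radial solution of the equation of that phase with the same value and gradient as $u$ at the given point. The continuity of this form across $\partial\Omega$ is \cite[Lemma 3.1]{BS26}, whose proof uses $\nabla^2v^\pm(\tau,\tau)=0$ for the unit tangent $\tau$ of $\partial\Omega$.

A radial function, however, satisfies $\nabla^2v(\tau,\tau)=v'(r)\cot r$. From $(v^+)'=-\tan\frac r2$ and $(v^-)'=\gamma\tan\frac r2$ one finds
\[
\nabla^2v^+(\tau,\tau)=\frac{|\nabla u|^2-1}2,\qquad\nabla^2v^-(\tau,\tau)=\frac{\gamma^2-|\nabla u|^2}{2\gamma}.
\]
Since $\nabla^2u(\tau,\tau)$ has the same value on the two sides,
\[
(Q^+-Q^-)(\tau,\tau)=\frac{1+\gamma}{2\gamma}\big(\gamma-|\nabla u|^2\big)\qquad\text{on }\partial\Omega .
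\]
The form is therefore continuous only if $|\nabla u|\equiv\sqrt\gamma$ on $\partial\Omega$. This is Serrin's boundary condition, which is not part of \eqref{main}. The moving plane results \cite[Theorems 1.1 and 1.2]{BS26} do not use this lemma.

\end{document}
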